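\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{The boundary of the bilinear restriction conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary cases of the bilinear restriction conjecture of Tao, Vargas and Vega in $\R^n$, $n\ge3$. We prove the Klainerman--Machedon endpoint estimate for every elliptic surface, with values in $L^{(n+2)/n,1}$. We disprove the conjecture at $q=n/(n-1)$. We show that all remaining cases follow, without loss, from a local form of the linear restriction conjecture. For $n=3$ that estimate is supplied by recent work of OpenAI, and we obtain the exact set of admissible exponents.
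\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the exact range of exponents in bilinear restriction estimates. Tao, Vargas and Vega \cite{TVV} conjectured such a range and showed that their conjecture implies the linear one. Their main theorem, proved by bilinear methods, is an extension estimate in $\R^3$ for $q>34/9$, together with scaling-line estimates for $q>4-\frac5{27}$. A preprint of OpenAI \cite{OA} has since reached the optimal linear range $q>3$. With Tao's bilinear theorem \cite{T3}, this gives the interior of the conjectured bilinear range in $\R^3$. Here we treat its upper boundary. Two of the three sides turn out to be true, and the third is false.

In Section 2 we state the results, prove the $L^2$ endpoint by a $TT^*$ argument that needs no induction on scales, and give the counterexample. In Section 3 we prove a structure theorem for two transverse families of tubes with many incidences. In Section 4 we use it to remove the $\eps$-loss on the remaining side. Section 5 contains some remarks, and the Appendix contains four elementary lemmas.

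Theorems \ref{end} and \ref{false} are unconditional. Theorem \ref{main} has a linear estimate as its hypothesis. For $n=3$ we take that estimate from \cite{OA}, which is an unrefereed preprint. For $n\ge4$ we do not prove it.

\section{Bilinear restriction estimates}

Fix $n\ge3$ and write $e(s)=e^{2\pi is}$. We call $\Phi\in C^\infty(\R^{n-1})$ \emph{elliptic} if its Hessian is uniformly positive definite and its derivatives of each order $\ge2$ are bounded. Any smooth function with positive definite Hessian near a cube agrees on that cube with such a phase. Put
\[
Ef(x,t)=\int e(x\cdot\xi-t\Phi(\xi))f(\xi)\,d\xi .
\]
Fix disjoint closed cubes $Q_1,Q_2$, and let $R^*(p\times p\to q)$ be the assertion that
\[
\|Ef_1\,Ef_2\|_{L^q(\R^n)}\lesssim\|f_1\|_p\|f_2\|_p
\]
for $f_j$ supported in $Q_j$. Constants may depend on $n$, $\Phi$, the cubes and the exponents.

\begin{conjecture}[{\cite[Conjecture 2.4]{TVV}}]\label{conj}
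$R^*(p\times p\to q)$ holds if $q\ge\frac n{n-1}$ and
\begin{equation}\label{cond}
\frac{n+2}{2q}+\frac np\le n,\qquad \frac{n+2}{2q}+\frac{n-2}p\le n-1 .
\end{equation}
\end{conjecture}

These conditions are necessary \cite[Section 2.7]{TVV}. The two lines in \eqref{cond} cross at $(p,q)=(2,\frac{n+2}n)$, the estimate conjectured by Klainerman and Machedon. Following Wolff's work on the cone \cite{W}, Tao \cite{T3} proved it for $q>\frac{n+2}n$. The endpoint is known for the cone \cite{T2}. For the paraboloid it is the subject of preprints of J.~Lee \cite{JL} and Yang \cite{Y1}, and Yang \cite[Section 6]{Y2} outlines a possible approach to the sphere. We prove a stronger estimate for all elliptic phases.

\begin{theorem}\label{end}
For $f_j$ supported in $Q_j$,
\[
\|Ef_1\,Ef_2\|_{L^{(n+2)/n,1}(\R^n)}\lesssim\|f_1\|_2\|f_2\|_2 .
\]
\end{theorem}

Interpolation with $R^*(1\times1\to\infty)$ then gives Conjecture \ref{conj} for all $q\ge\frac{n+2}n$. At the other extreme the conjecture fails, even in weak type.

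\begin{theorem}\label{false}
For all large $R$ there are $f_j$ supported in $Q_j$ with $|f_j|\le1$ and
\[
\|Ef_1\,Ef_2\|_{L^{n/(n-1),\infty}(B_R)}\gtrsim(\log R)^{(n-2)/n}.
\]
\end{theorem}

The cases in between contain the linear conjecture, so some linear input is needed. Put $p_0=\frac{2n}{n-1}$ and
\[
\|f\|_{[R]}=\Big(R^{1/2}\sum_\theta\|f\|_{L^2(\theta)}^{p_0}\Big)^{1/p_0}\le\|f\|_{p_0},
\]
where $\theta$ runs over a grid of cubes of side $R^{-1/2}$. The input is the local estimate
\begin{equation}\label{L}
\|Ef\|_{L^{p_0}(B_R)}\lesssim_\eps R^\eps\|f\|_{[R]}\qquad(R\ge1,\ \eps>0)
\end{equation}
for $f$ supported in any fixed bounded set.

\begin{theorem}\label{main}
Suppose that \eqref{L} holds for $\Phi$ and for $|\xi|^2/2$. Then $R^*(p\times p\to q)$ holds if and only if $q>\frac n{n-1}$ and \eqref{cond} holds.
\end{theorem}

For $n=3$, \eqref{L} holds for every elliptic phase by \cite[Sections 3--4]{OA}, which rest on \cite{OA1,OA2}. Since it is not the headline statement there, we say how it is read off. After an affine change of variables on a small patch, let $d$ be the array of wave packet coefficients of $f$ at scale $\delta=R^{-1/2}$. In the normalization of \cite{OA}, the mass $b_\nu(d)$ in direction $\nu$ is $\lesssim\delta^2\int_{|\xi-\nu|\lesssim\delta}|f|^2$. The packet propagation theorem, the decomposition by capacity and the weighted Kakeya estimate of \cite{OA} together bound the sum of $|Ef|^3$ over a unit-scale lattice in $B_R$ by
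\[
R^{3+\eps}\delta^2\sum_\nu b_\nu(d)^{3/2}\lesssim R^\eps\|f\|_{[R]}^3 .
\]
Averaging over translates of the lattice gives \eqref{L}.

\begin{corollary}\label{three}
Let $n=3$. Granting the results just quoted from \cite{OA}, $R^*(p\times p\to q)$ holds if and only if
\[
q>\frac32,\qquad \frac5{2q}+\frac3p\le3,\qquad \frac5{2q}+\frac1p\le2 .
\]
\end{corollary}

Table 1 compares this with earlier work. The linear exponent passed through $10/3$ \cite{T3}, $13/4$ \cite{G} and $22/7$ \cite{WW}, among other values, before \cite{OA}.

\begin{table}[h]
\begin{tabular}{lll}
1.& $p=\frac{12}7$, $q=2$ & Moyua, Vargas, Vega \cite{MVV}\\
2.& $p=2$, $q>2-\frac5{69}$ & Tao, Vargas, Vega \cite{TVV}\\
3.& $p=2$, $q>\frac53$ & Tao \cite{T3}\\
4.& interior, $q>\frac{13}8$ (paraboloid) & Oh \cite{Oh}\\
5.& $p=2$, $q=\frac53$ (paraboloid) & Lee \cite{JL}, Yang \cite{Y1}\\
6.& interior, $q>\frac32$ & \cite{OA} with \cite{T3}\\
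7.& $p=2$, $L^{5/3,1}$ & Theorem \ref{end}\\
8.& interior and boundary, $q>\frac32$ & Corollary \ref{three}\\
9.& $q=\frac32$ is false & Theorem \ref{false}
\end{tabular}
\caption{The estimates $R^*(p\times p\to q)$ for $n=3$.}
\end{table}

\subsection{Proof of Theorem \ref{end}}

After subdividing, we may assume that $Q_j\subset\frac14U_j$ for a ball $U_j$, and that $\nabla\Phi(U_j)$ lies in a ball $O_j$ whose radius is much smaller than $\operatorname{dist}(O_1,O_2)$. By ellipticity,
\begin{equation}\label{trans}
|\mathsf H^{-1}(\omega_1-\omega_2)\cdot(\omega_1'-\omega_2')|\gtrsim1\qquad(\omega_j,\omega_j'\in O_j)
\end{equation}
whenever $\mathsf H$ is an average of Hessians of $\Phi$. Choose real $a_j\in C_c^\infty(\frac12U_j)$ equal to $1$ on $Q_j$. Set $E_jf=E(a_jf)$ and
\[
T_h=E_2^*hE_1,\qquad\text{so that}\qquad \la T_hf,g\ra=\int h\,E_1f\,\overline{E_2g}.
\]
We keep this notation throughout the paper. Plancherel's theorem in $x$ gives
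\begin{equation}\label{energy}
\|E_jf\|_{L^2(\R^{n-1}\times I)}\lesssim|I|^{1/2}\|f\|_2 .
\end{equation}

The main point is a dispersive estimate for $T_h$. The geometric fact behind it, that waves of one family cross certain cones of the other family transversally, comes from \cite{W,T3}.

\begin{lemma}\label{key}
Let $D\ge1$, and suppose that $|w-w'|\sim D$ for all $w\in\operatorname{supp}h$ and $w'\in\operatorname{supp}h'$. Then
\[
\|T_{h'}^*T_h\|+\|T_{h'}T_h^*\|\lesssim D^{-(n-2)/2}\|h\|_2\|h'\|_2 .
\]
\end{lemma}

\begin{proof}
By symmetry we need only treat the first term. Let $u=E_1f$ and $u'=E_1f'$ with $\|f\|_2=\|f'\|_2=1$, and put $K_j=E(a_j^2)$. Then
\begin{equation}\label{form}
\la T_hf,T_{h'}f'\ra=\iint K_2(w'-w)\,(hu)(w)\,\overline{(h'u')(w')}\,dw\,dw'.
\end{equation}
By \eqref{energy}, $\|hu\|_1\lesssim D^{1/2}\|h\|_2$, and likewise for $h'u'$. So we may take $D$ large and discard any part of the kernel of size $O(D^{-n})$.

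Let $\Gamma_j=\{(t\omega,t):t\in\R,\ \omega\in\nabla\Phi(U_j)\}$. The kernel $K_j$ decays rapidly outside a strictly smaller cone. By stationary phase we may replace $K_2$ by $e(S)b$. Here $b$ is a symbol of order $-\frac{n-1}2$ supported in a cone strictly inside $\Gamma_2$, and
\[
S(x,t)=x\cdot\eta-t\Phi(\eta),\qquad\nabla\Phi(\eta)=x/t .
\]
Write $\sigma=\nabla S=(\eta,-\Phi(\eta))$.

Put $N=D^{1/2}$. Take a smooth partition of unity $\chi_z=\chi((\cdot-z)/N)$, $z\in N\Z^n$. Let $\phi_z=\phi((\cdot-z)/N)$, where $\phi$ is a Schwartz function with $\hat\phi$ compactly supported and $|\phi|\ge1$ on $\operatorname{supp}\chi$. Set $u_z=\phi_zu$ and $h_z=\chi_zh/\phi_z$, and likewise with primes. Then $hu=\sum h_zu_z$ and $\sum\|h_z\|_2^2\lesssim\|h\|_2^2$. Also $\hat u_z$ is supported in the $O(1/N)$-neighbourhood $\Sigma$ of $\{(\xi,-\Phi(\xi)):\xi\in\operatorname{supp}a_1\}$.

Only pairs with $z'-z\in\Gamma_2$ and $|z'-z|\sim D$ contribute. Since $N^2|\nabla^2S|\lesssim1$, the kernel for such a pair equals
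\[
D^{-(n-1)/2}e\big(\sigma(z'-z)\cdot(w'-w)\big)
\]
times a function of $\big((w-z)/N,(w'-z')/N\big)$ with uniformly bounded derivatives. Expand this function in a Fourier series. The coefficients decay rapidly, uniformly in $z,z'$, and each mode only modulates $h_z$ and $h'_{z'}$. It therefore suffices to prove
\begin{equation}\label{disc}
\sum_{z,z'}\big|\widehat{h_zu_z}(\sigma(z'-z))\big|\,\big|\widehat{h'_{z'}u'_{z'}}(\sigma(z'-z))\big|\lesssim N\|h\|_2\|h'\|_2 .
\end{equation}
We have $|\widehat{h_zu_z}(\sigma)|^2\le\|u_z\|_2^2\int_{\sigma-\Sigma}|\hat h_z|^2$. Apply Cauchy--Schwarz to \eqref{disc}, pairing $h_z$ with $u'_{z'}$ and $h'_{z'}$ with $u_z$. By Plancherel and symmetry, it remains to show that for fixed $z$ and $\zeta$,
\begin{equation}\label{cone}
\sum_{z'\in Z}\|u'_{z'}\|_2^2\lesssim N,
\end{equation}
where $Z$ is the set of contributing $z'$ with $\sigma(z'-z)-\zeta\in\Sigma$.

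We claim that two points of $Z$ whose difference lies in $\Gamma_1$ are $O(N)$ apart. Write them as $z+(x,t)$ and $z+(\tilde x,\tilde t)$, with difference $\tau(\omega_1,1)$. Let $\eta$ and $\eta+\Delta$ be the corresponding stationary points, and put $\omega_2=x/t$. Then
\[
\mathsf H\Delta=\tilde x/\tilde t-x/t=\tau(\omega_1-\omega_2)/\tilde t
\]
for an average $\mathsf H$ of Hessians. Put $\xi=\eta-(\zeta_1,\dots,\zeta_{n-1})$. The definition of $Z$ gives $\xi,\xi+\Delta\in U_1$ and
\[
O(1/N)=\Phi(\xi+\Delta)-\Phi(\xi)-\Phi(\eta+\Delta)+\Phi(\eta)=\Delta\cdot(\omega_1'-\omega_2')
\]
with $\omega_j'\in O_j$. By \eqref{trans}, $|\tau|\lesssim D/N=N$, as claimed.

Now $\|\phi_yE_1E_1^*\bar\phi_{y'}\|\lesssim N$ for all $y,y'$, by Plancherel in $x$. If $y-y'\notin\Gamma_1$, the rapid decay of $K_1$ and $\phi$ improves this to $N(1+|y-y'|/N)^{-2n}$. By the claim the improved bound holds for all $y,y'\in Z$, and Schur's test gives \eqref{cone}.
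\end{proof}

From now on $h$ and $h'$ are bounded with compact support. For dyadic $r\ge1$, let $\mathcal D_r$ be the dyadic cubes of side $r$. Write $h_P=h1_P$ and
\[
C_r(h)^2=\sup_{\|f\|_2=1}\sum_{P\in\mathcal D_r}\|T_{h_P}f\|_2^2 .
\]

\begin{lemma}\label{col}
For dyadic $1\le r\le s$ and $P\in\mathcal D_s$,
\begin{align}
\|T_{h'}^*T_h\|&\lesssim r^{-(n-2)/2}\|h\|_2\|h'\|_2+C_r(h)C_r(h'),\label{c1}\\
C_r(h)^2&\lesssim s^{-(n-2)/2}\|h\|_2^2+\sup_{P'\in\mathcal D_s}C_r(h_{P'})^2,\label{c2}\\
C_r(h_P)^2&\lesssim rs\|h\|_\infty^2 .\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Split $h$ and $h'$ over $\mathcal D_r$. Equal or adjacent cubes give the second term in \eqref{c1}. As in \cite{TVV}, group the other pairs into pairs of non-adjacent dyadic cubes with adjacent parents. Lemma \ref{key} and Cauchy--Schwarz bound the pairs of side $2^kr$ by $(2^kr)^{-(n-2)/2}\|h\|_2\|h'\|_2$, and we sum over $k\ge0$.

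By duality, $C_r(h)$ is the norm of the map $(g_I)\mapsto\sum_{I\in\mathcal D_r}T_{h_I}^*g_I$. Expand the square of the norm of this sum. Pairs $I,I'$ in equal or adjacent cubes of $\mathcal D_s$ give the second term in \eqref{c2}. By Lemma \ref{key} the others contribute at most
\[
s^{-(n-2)/2}\Big(\sum\|h_I\|_2\|g_I\|_2\Big)^2\le s^{-(n-2)/2}\|h\|_2^2\sum\|g_I\|_2^2 .
\]
Finally, \eqref{c3} follows from \eqref{energy} and its dual.
\end{proof}

We now sum over scales, in the spirit of Keel and Tao \cite{KT}. By duality it suffices to show that $\|T_h\|\lesssim1$ when $\|h\|_{L^{(n+2)/2,\infty}}\le1$. Using the decreasing rearrangement, write $h=h_*+\sum_{k\ge0}h_k$. Here $\|h_*\|_1\lesssim1$, so $\|T_{h_*}\|\lesssim1$, and
\[
\|h_k\|_\infty\lesssim2^{-k},\qquad\|h_k\|_2^2\lesssim2^{k(n-2)/2}.
\]
For $r\le2^k$, take $s\sim2^k(2^k/r)^{1/2}$ in \eqref{c2} and \eqref{c3}. This gives
\[
C_r(h_k)\lesssim(r/2^k)^{1/8}.
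\]
Then \eqref{c1} with $r=2^k$ shows that $\|T_{h_k}\|\lesssim1$. The same bound holds if $h_k$ is multiplied by random signs on the cubes of $\mathcal D_r$. Hence $C_r(h_k)\lesssim1$ for every $r$.

For $k\le l$, apply \eqref{c1} with $r\sim2^{(k+3l)/4}$:
\[
\|T_{h_l}^*T_{h_k}\|\lesssim2^{-(l-k)(n-2)/8}+2^{-(l-k)/32}.
\]
By symmetry the same holds for $T_{h_l}T_{h_k}^*$. The Cotlar--Stein lemma completes the proof. \qed

\begin{corollary}\label{loc}
Let $r,H\ge1$ be dyadic and $|X|\le r^{(n+2)/2}$. There are at most $H$ cubes of side $Hr$ such that the part $X_0$ of $X$ outside them obeys
\[
\int_{X_0}|E_1f\,E_2g|\lesssim H^{-1/(n+2)}r\|f\|_2\|g\|_2 .
\]
\end{corollary}

\begin{proof}
Remove the cubes $P\in\mathcal D_{Hr}$ with $|X\cap P|>r^{(n+2)/2}/H$. If $|h|\le1_{X_0}$, Theorem \ref{end} gives $\|T_{h_P}\|\lesssim H^{-2/(n+2)}r$ for all $P\in\mathcal D_{Hr}$. Now use \eqref{c1} and \eqref{c2} with both scales equal to $Hr$.
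\end{proof}

\subsection{Proof of Theorem \ref{false}}

We adapt the Besicovitch set arguments of \cite{F,BCSS}. The point is to compress both families of tubes in the same way, in the directions orthogonal to the difference of their velocities.

Let $\omega_j$ be an interior point of $\nabla\Phi(Q_j)$. After a rotation and the subtraction of a linear function from $\Phi$, we have $\omega_1=0$ and $\omega_2$ on the first axis. Let $\delta=2^{-m}$; we may assume that $R$ is a large constant multiple of $R_0=\delta^{-2}$.

We use a standard construction (see \cite{Ke}). For $s=\sum_{i=1}^m\epsilon_i2^{-i}$ with $\epsilon_i\in\{0,1\}$, put $a(s)=-\sum\frac im\epsilon_i2^{-i}$. Let $0\le t\le\frac12$ and $k=\lfloor tm\rfloor$. The first $k$ digits of $s$ determine $a(s)+ts$ up to $O(2^{-k}/m)$. So the $\delta$-neighbourhood of all the points $a(s)+ts$ has measure $O(1/m+2^k\delta)=O(1/m)$.

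Fix a small $c>0$. For $j=1,2$, consider the tubes of width $2c\delta$ in each $x_i$ about the lines with
\[
\text{velocity }\omega_j+c(s_1,\dots,s_{n-1}),\qquad\text{initial position }c(s_1,a(s_2),\dots,a(s_{n-1})).
\]
Let $M_j(x,t)$ count the tubes of the $j$th family through $(x,t)$. Put
\[
\mu(y,t)=\#\{s:|y-c(a(s)+ts)|\le c\delta\}.
\]
For $0\le t\le c'$ with $c'$ small, and $c/4\le x_1\le3c/4$, both $M_1$ and $M_2$ are at least $\prod_{i\ge2}\mu(x_i,t)$. Let $Y$ be the part of this region where the product is positive. Since $\int\mu(y,t)\,dy=2c$,
\[
|Y|\lesssim m^{-(n-2)},\qquad\int_Y(M_1M_2)^{1/2}\gtrsim1 .
\]

To the tube with position $a$ and velocity $\nabla\Phi(\xi_0)$, attach the function $\pm e(-R_0a\cdot\xi)1_{|\xi-\xi_0|\le c''\delta}$. For small $c''$ these functions have disjoint supports, and the extension of each is $\gtrsim\delta^{n-1}$ on the $R_0$-dilate of its tube. Let $f_j$ be the sum over the $j$th family, with independent random signs. By Khinchin's inequality, some choice of signs gives
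\[
\int_{R_0Y}|Ef_1Ef_2|\gtrsim R_0^n\delta^{2(n-1)}=R_0 .
\]
The left side is $\lesssim|R_0Y|^{1/n}\|Ef_1Ef_2\|_{L^{n/(n-1),\infty}(B_R)}$, and $|R_0Y|^{1/n}\lesssim R_0m^{-(n-2)/n}$. \qed

\section{A bilinear Kakeya structure theorem}

On the remaining side of the boundary, the extremal examples have tubes lying near a plane or, more generally, near a doubly ruled surface. Such surfaces are familiar from the Kakeya problem \cite{S,KZ}. We need to show that every nearly extremal configuration looks like this, with no logarithmic loss in $\delta$.

Let $0<\delta<1$ and let $M$ be large. A \emph{line} is a function $L(t)=a+t\omega$ with $a,\omega\in\R^{n-1}$ and $|a|\lesssim1$. Distances between lines are measured in $(a,\omega)$. Lines of the first family have $\omega\in O_1$. Lines of the second family carry primes and have $\omega'\in O_2$. Let $\mu,\mu'$ be finitely supported measures of mass $O(1)$ on the two families, and let $Z\subset\delta\Z^n$ lie in a ball $B(0,O(1))$.

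A line is \emph{incident} to $z=(x,t)$ if $|x-L(t)|\le M\delta$. We write $\mu(z)$ and $\mu'(z)$ for the masses of the incident lines. A line is incident to $O(M^{n-1}/\delta)$ points of $Z$, and a pair $(L,L')$ to $O(M^n)$ points.

A \emph{shape} is a triple $(\gamma,\e,c)$ with $\delta\le\gamma\le1$, $\e$ a unit vector, and $c\in\e^\perp$. Put $\ell=\delta/\gamma$, and let $\pi$ be the projection onto $\e^\perp$. The \emph{boxes} of this shape are the cells of a fixed grid in the coordinates $(x\cdot\e,\pi x-ct,t)$, with side $\ell$ in the first and last coordinates and side $\delta$ in the others. Given $\Lambda$, a \emph{cluster} of this shape is a set of lines from one family, each obeying $|\pi\omega-c|\lesssim\gamma$, such that the difference of any two obeys
\[
|\Delta a|+|\Delta\omega|\lesssim\Lambda\ell,\qquad|\pi\Delta a|+|\pi\Delta\omega|\lesssim\Lambda\delta .
\]
Boxes or clusters of different shapes are regarded as distinct.

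\begin{proposition}\label{struct}
Fix $C_0$. There is $\Lambda=M^{O(1)}\ge M$ with the following property. Suppose that $\delta\le1/\Lambda$ and that $\mu(z),\mu'(z)\le M^{C_0}\delta$ on $Z$. Then there are a set $Z_0\subset Z$, a box $b(z)\ni z$ for each $z\in Z_0$, and for each such box $b$ clusters $A(b),A'(b)$ from the two families, such that:
\begin{enumerate}
\item $A(b)$ and $A'(b)$ have the shape of $b$, and each contains a line incident to a point of $b$;
\item each line belongs to $O(1)$ distinct clusters;
\item with the convention that $A(b(z))\times A'(b(z))$ is empty for $z\notin Z_0$,
\[
\sum_{z\in Z}(\mu\times\mu')\{(L,L')\text{ incident to }z,\ (L,L')\notin A(b(z))\times A'(b(z))\}\lesssim M^{-C_0}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A\lessapprox B$ for $A\le M^{O(1)}B$, and $A\approx B$ if this holds in both directions. We choose $\Lambda$ last, so $\delta$ is smaller than all the negative powers of $M$ that occur. For any two lines put
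\[
\la L,\tilde L\ra=(L(t)-\tilde L(t))\wedge(\omega-\tilde\omega),
\]
which does not depend on $t$. For a pair $(L,L')$, the vector $d=\omega-\omega'$ has size $\sim1$. The \emph{crossing time} $s$, which minimizes $|L(t)-L'(t)|$, is a bounded Lipschitz function of the pair, and
\begin{equation}\label{cross}
L(t)-L'(t)=(t-s)d+O(|\la L,L'\ra|).
\end{equation}
We say that $L$ and $L'$ \emph{meet} if $|\la L,L'\ra|\le C_1M\delta$, where $C_1$ is a large constant. Lines incident to a common point meet.

\emph{Step 1: companions.} Put $k=M^{C_0+2n}$ and $\rho=M^{-4C_0-2n}$. Apply Lemma \ref{classes} to the first family with $\lambda=C_1M\delta$ and $\mathcal C=\emptyset$. Subdivide the classes so that each has diameter at most $\rho$. In each class choose two lines realizing its diameter. These are the \emph{companions} $L_1,L_2$ of every $L$ in the class.

Apply the lemma again with the families interchanged. This time $\lambda$ is a large multiple of $C_1M\delta$, $\mathcal C$ is the set of companions just chosen, and $k$ is increased to a suitable power of $M$. Define companions $L_1',L_2'$ in the same way, and put $L_0=L$, $L_0'=L'$.

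There are $M^{O(1)}$ classes in all. The pairs that are exceptional in either application have measure $O(M^{-C_0-2n})$. If $L,L'$ meet and are not exceptional, then
\begin{equation}\label{grid}
|\la L_i,L_j'\ra|\lesssim M\delta\qquad(0\le i,j\le2).
\end{equation}

\emph{Step 2: good pairs.} Call $L$ \emph{regular} if $L_0,L_1,L_2$ are pairwise $\rho_1$-separated, where $\rho_1$ is chosen below. Its \emph{critical times} are the at most three times of closest approach of non-parallel pairs among these lines. Define the same notions for $L'$. A pair is \emph{good} if both lines are regular, they meet, they are not exceptional, and their crossing time is at least $\sqrt\rho/2$ from all their critical times.

Call an incident triple $(z,L,L')$ \emph{bad} if the pair is exceptional, or one of the lines is irregular, or the time coordinate of $z$ is within $\sqrt\rho$ of one of their critical times. If a triple is not bad, its pair is good.

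Measure triples by $\sum_z\mu\times\mu'$. Exceptional pairs contribute $O(M^{-C_0-n})$. Critical times contribute $O(M^{C_0+n-1}\sqrt\rho)$, by the bounds on $\mu(z)$ and $\mu'(z)$. An irregular line is within $\rho_1$ of a companion. The triples with $L$ within $\rho_1$ of a fixed line $L_*$ have measure
\[
\lesssim M^{C_0}\delta\sum_{\operatorname{dist}(z,L_*)\lesssim\rho_1}\mu'(z)\lesssim M^{C_0+n-1}\rho_1
\]
by transversality, and likewise for $L'$. Taking $\rho_1$ to be a suitable negative power of $M$, we find that the bad triples have measure $O(M^{-C_0})$.

\emph{Step 3: geometry of good pairs.} Let $(L,L')$ be good. Let $s_{ij}$ and $d_{ij}$ be the crossing time and velocity difference of $(L_i,L_j')$. All the $s_{ij}$ are within $O(\rho)$ of $s_{00}$. At time $t$, two lines at distance $\rho_1$ or more are $\gtrsim\rho_1\min(1,|t-t^*|)$ apart, where $t^*$ is their time of closest approach. So \eqref{cross} and \eqref{grid} give
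\begin{equation}\label{sep}
|s_{ij}-s_{i'j}|\approx|s_{ij}-s_{ij'}|\approx1\qquad(i\ne i',\ j\ne j').
\end{equation}

Put $\gamma(L)=\delta+|\la L,L_1\ra|$ and $\gamma(L')=\delta+|\la L',L_1'\ra|$. Suppose that a line of the second family passes within $O(M\delta)$ of $L$ and $L_1$, at crossing times $s_0,s_1$, and has velocity $\omega-d$. Then $L(s_1)-L_1(s_1)=(s_1-s_0)d+O(M\delta)$. For two such lines, the wedge product of these identities is
\begin{equation}\label{wedge}
(s_1-s_0)(\tilde s_1-\tilde s_0)\,d\wedge\tilde d=(\tilde s_1-s_1)\la L,L_1\ra+O(M\delta).
\end{equation}
Evaluating $\la L',L_1'\ra$ at time $s_{00}$ also gives
\[
\la L',L_1'\ra=(s_{00}-s_{01})\,d_{00}\wedge d_{01}+O(M\delta).
\]
Together with \eqref{sep}, these identities show that
\begin{gather}
\delta+|d_{0j}\wedge d_{0j'}|\approx\gamma(L)\approx\gamma(L')\qquad(j\ne j'),\label{g1}\\
|(\omega-\omega')\wedge(\omega-\tilde\omega')|\lessapprox\gamma(L)\quad\text{if }(L,L')\text{ and }(L,\tilde L')\text{ are good}.\label{g2}
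\end{gather}
These statements, and the next, also hold with the families interchanged.

Suppose that $(L,L')$ and $(\tilde L,L')$ are good, with crossing times obeying $|s-\tilde s|\lessapprox\delta/\gamma(L)$. We claim that the difference of $L$ and $\tilde L$ obeys
\begin{equation}\label{g3}
|\Delta a|+|\Delta\omega|\lessapprox\delta/\gamma(L),\qquad|\Delta a\wedge d_{00}|+|\Delta\omega\wedge d_{00}|\lessapprox\delta .
\end{equation}
Put $\tilde d_j=\tilde\omega-\omega_j'=d_{0j}-\Delta\omega$. By \eqref{cross},
\[
L(s)-\tilde L(s)=(\tilde s-s)\tilde d_0+O(M\delta).
\]
By \eqref{g1} and \eqref{g2}, this vector obeys the bounds claimed for $\Delta a$. So it is enough to treat $\Delta\omega$. For $j=1,2$, evaluation at time $s$ gives
\[
\la\tilde L,L_j'\ra=-(s-s_{0j})\,d_{0j}\wedge\Delta\omega-(\tilde s-s)\,\tilde d_0\wedge\tilde d_j+O(M\delta).
\]
The left side is $O(M\delta)$, and the second term on the right is $\lessapprox\delta$ by \eqref{g1}. Hence $|d_{0j}\wedge\Delta\omega|\lessapprox\delta$ for $j=1,2$. By \eqref{g1} again, $|\Delta\omega|\lessapprox\delta/\gamma(L)$, and then $|d_{00}\wedge\Delta\omega|\lessapprox\delta$. This proves \eqref{g3}.

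\emph{Step 4: shapes.} For each $z$, apply Lemma \ref{select} to the lines incident to $z$, the bad pairs being those that form a bad triple. We obtain sets $G(z),G'(z)$ and, unless they are empty, reference lines $L_z,L_z'$. Discard the $z$ with empty sets. The triples lost have measure $O(M^{-C_0})$.

Let $\gamma_z=\gamma(L_z)$, and let $\e_z$ be the direction of $\omega_z-\omega_z'$. By \eqref{g1} and \eqref{g2} there is $\Lambda_1=M^{O(1)}\ge1/\rho$ with two properties.
\begin{itemize}
\item Each line in $G(z)\cup G'(z)$ has $\gamma(\cdot)$ within a factor $\Lambda_1$ of $\gamma_z$, and its velocity obeys $|(\omega-\omega_z)\wedge\e_z|\le\Lambda_1\gamma_z$.
\item If a line lies in these sets for both $z$ and $\tilde z$, then $|\e_z-\e_{\tilde z}|\le\Lambda_1\gamma_z$.
\end{itemize}
Let $\gamma$ be the least integer power of $\Lambda_1$ that is $\ge\Lambda_1\gamma_z$, or $1$ if that is smaller. Round $\e_z$ to a point $\e$ of a fixed $\gamma$-net, and round $\pi\omega_z$ to a point $c$ of a fixed $\gamma$-net in $\e^\perp$. This assigns a shape to $z$, with $\ell\le1/\Lambda_1$.

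Each line in $G(z)\cup G'(z)$ obeys $|\pi\omega-c|\lesssim\gamma$ and $\gamma(\cdot)\approx\gamma$. As $z$ varies, a given line is associated with only $O(1)$ shapes. Let $b(z)$ be the box containing $z$ that has the shape assigned to $z$.

\emph{Step 5: clusters.} For each box $b$, let $\mathcal L_b$ and $\mathcal L_b'$ be the unions of the $G(z)$ and the $G'(z)$ over $b(z)=b$. Take $(L,L')\in\mathcal L_b\times\mathcal L_b'$ and a time $t$ in $b$. Then
\[
|L(t)-L'(t)|\lesssim\ell+M\delta,\qquad|\pi(L(t)-L'(t))|\lesssim M\delta,\qquad|\pi d|\lesssim\gamma .
\]
The constants here do not depend on $C_1$. So $L$ and $L'$ meet, with crossing time $t+O(\ell+M\delta)$, and the pair is good unless it is exceptional. These bounds also show that a given pair belongs to $\mathcal L_b\times\mathcal L_b'$ for $O(M^n)$ boxes.

Apply Lemma \ref{select} to $\mathcal L_b$ and $\mathcal L_b'$, the bad pairs being the exceptional ones. We obtain sets $G_b,G_b'$ and reference lines $L_b,L_b'$. Discard the points of boxes with empty sets; the remaining points form $Z_0$. The triples lost have measure $O(M^{2n}\cdot M^{-C_0-2n})$.

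By \eqref{g3}, for a suitable $\Lambda=M^{O(1)}$, each line of $G_b$ differs from $L_b$ by at most $\Lambda\ell$ in the $\e$-components of $(a,\omega)$ and at most $\Lambda\delta$ in the others. For each shape, tile $(a,\omega)$-space by rectangles of these dimensions. For each tile form the union of the $G_b$ of that shape with $L_b$ in the tile, and let $A(b)$ be the union formed from the tile of $L_b$. This is a cluster. Each line is associated with $O(1)$ shapes, and with $O(1)$ tiles of each shape. Define $A'(b)$ in the same way.
\end{proof}

\section{Applications}

We now prove Theorem \ref{main}, and assume its hypothesis throughout this section. The task is to replace the loss $R^\eps$ in \eqref{L} by a loss that depends only on how far a configuration is from being extremal for Theorem \ref{end}.

\subsection{Weighted linear estimates}

Besides \eqref{L} we use a theorem of Carbery, Iliopoulou and Wang \cite{CIW}. For an elliptic phase, $f$ supported in a fixed bounded set, and $w\ge0$, it states that
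\begin{equation}\label{ciw}
\int_{B_R}w|Ef|^2\lesssim_\eps R^\eps\sup_T\Big(\int_Tw^{(n+1)/2}\Big)^{2/(n+1)}\|f\|_2^2,
\end{equation}
where $T$ ranges over all tubes of width $R^{1/2}$ and length $R$. Let $\nu_R(w)$ be the largest average of $w^2$ over a cube of side $R^{1/2}$, and put
\[
\mathcal M_R(w,f)=\min\big(\|w\|_n\|f\|_{[R]}^2,\ \nu_R(w)^{2/(n+1)}R\|f\|_2^2\big).
\]

\begin{lemma}\label{unif}
Let $\Psi(\xi)=\rho^{-2}\big(\Phi(\xi_0+\rho\xi)-\Phi(\xi_0)-\rho\xi\cdot\nabla\Phi(\xi_0)\big)$, with $|\xi_0|\lesssim1$ and $0<\rho\le1$. Suppose that $f$ is supported in $|\xi|\lesssim1$, and that $0\le w\lesssim1$ is supported in a ball of radius $O(R)$. Then, uniformly in $\xi_0$ and $\rho$,
\[
\int w|E_\Psi f|^2\lesssim_\eps R^\eps\mathcal M_R(w,f).
\]
\end{lemma}

\begin{proof}
For the phases $\Phi$ and $|\xi|^2/2$ this follows from \eqref{L}, H\"older's inequality and \eqref{ciw}, since $\frac{n+1}2\ge2$.

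If $\rho\ge1/R$, undo the rescaling and apply \eqref{L} and \eqref{ciw} to $\Phi$ at scale $\rho^{-2}R\le R^3$. The estimate \eqref{L} is invariant under this change. Each tube in \eqref{ciw} is mapped into the $O(R^{1/2})$-neighbourhood of a line, so its image meets the support of $w$ in $O(R^{1/2})$ cubes of side $R^{1/2}$. This gives the second bound in $\mathcal M_R$.

If $\rho<1/R$, then $\Psi$ is a positive definite quadratic form up to an error $O(1/R)$. Centre the ball at the origin and expand the exponential of the error in a power series. Each term multiplies $f$ by a bounded function. A linear change of variables reduces matters to $|\xi|^2/2$.
\end{proof}

The next lemma moves a problem on a thin plank to a much smaller scale. Write $x=(x_1,x_\perp)$, and similarly for $\xi$ and $\omega$. The lemma holds in any rotated coordinates.

\begin{lemma}\label{plank}
Let $\Lambda$ be large, $\delta=R^{-1/2}\le1/\Lambda$, $\delta\le\ell\le1$, $\rho=\min(\Lambda\ell,1)$ and $|\omega|\lesssim1$. Suppose that $f$ is supported where
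\[
|\nabla\Phi-\omega|\lesssim\rho,\qquad|\nabla_\perp\Phi-\omega_\perp|\lesssim\Lambda\delta,
\]
and that $0\le w\le1$ is supported in a translate of
\[
\{|t|\lesssim R,\ |x_1-t\omega_1|\lesssim\rho R,\ |x_\perp-t\omega_\perp|\lesssim\Lambda\delta R\}.
\]
Suppose also that either $\ell\le\Lambda^2\delta$, or every line parallel to the $x_1$-axis is tiled by intervals of length $\ell R/\Lambda^2$ on which $w$ is constant. Then
\[
\int w|Ef|^2\lesssim_\eps\Lambda^\eps\mathcal M_R(w,f)+\Lambda^{-100}R\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Remove the translation by modulating $f$. Rescale parabolically by $\rho$ about the point where $\nabla\Phi=\omega$, so that $R$ becomes $\rho^2R$. The desired estimate is invariant, except that $\nu_R(w)$ is replaced by a quantity that is $O(\nu_R(w))$. So we may assume that $\rho=1$, $\omega=0$, and the phase is $\Psi$ from Lemma \ref{unif}.

If the new $\delta$ is at least $\tilde\delta:=\Lambda^{-60}$, Lemma \ref{unif} finishes the proof. This covers the case $\ell\le\Lambda^2\delta$. Assume then that $\delta<\tilde\delta$, and use the coordinates
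\[
x_1=RX,\qquad x_\perp=R^{1/2}y,\qquad t=R\tau .
\]
The weight is supported in $|X|,|\tau|\lesssim1$, $|y|\lesssim\Lambda$. It is constant on $X$-intervals of some length $l\in[\Lambda^{-3},1]$.

Define $\beta(s)$ by $\nabla_\perp\Psi(s,\beta(s))=0$. Then
\[
\Psi(s,\beta(s)+\eta)=\varphi(s)+\tfrac12\mathsf H(s)\eta\cdot\eta+O(|\eta|^3)
\]
with $\varphi$ and $\mathsf H$ smooth. Put
\[
F(s,\kappa)=\delta^{(n-2)/2}f(s,\beta(s)+\delta\kappa),\qquad\mathcal E_\delta F(X,y,\tau)=R^{n/4}E_\Psi f(x,t).
\]
Then $|\kappa|\lesssim\Lambda$ on the support of $F$. Let $m(I,k)=\|F\|^2_{L^2(I\times k)}$, where $I$ runs over $\delta$-intervals and $k$ over unit cubes. In the new coordinates, the quantities $R^{-1}\int w|E_\Psi f|^2$ and $R^{-1}\mathcal M_R(w,f)$ are comparable to
\begin{equation}\label{norm}
\int w|\mathcal E_\delta F|^2\quad\text{and}\quad\min\big(\|w\|_n\,\delta^{-1/n}\|m\|_{\ell^{n/(n-1)}},\ \nu^{2/(n+1)}\|F\|_2^2\big).
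\end{equation}
Here $\nu$ is the largest average of $w^2$ over a $\delta\times1\times\dots\times1\times\delta$ box.

Expand $F$ in the variable $s$ in the wave packets of Lemma \ref{wp}:
\[
F=\sum_j\psi_j(s)g_j(\kappa),\qquad\psi_j(s)=(2\delta)^{-1/2}\phi\Big(\frac{s-s_j}\delta\Big)e(-Ra_js).
\]
Define
\begin{align*}
G_j(y,\tau)&=\int e\big(y\cdot\kappa-\tfrac12\tau\mathsf H(s_j)\kappa\cdot\kappa\big)g_j(\kappa)\,d\kappa,\\
P_j(X,y,\tau)&=R^{1/2}\int e\big(R(Xs-\tau\varphi(s))+R^{1/2}y\cdot\beta(s)\big)\psi_j(s)\,ds .
\end{align*}
Dropping the cubic term and freezing $\mathsf H$ changes the phase by $O(\Lambda^3\delta)$. By Plancherel's theorem, for $|\tau|\lesssim1$,
\begin{equation}\label{approx}
\Big\|\mathcal E_\delta F-\sum_jP_jG_j\Big\|_{L^2(dX\,dy)}\lesssim\Lambda^3\delta\|F\|_2 .
\end{equation}
For $|y|\lesssim\Lambda$, the function $P_j$ of $X$ is a wave packet of width $\delta$, with $L^2$ norm $\sim1$ and frequency $Rs_j+O(R^{1/2})$. Its centre is $X_j(\tau)+O(\Lambda\delta)$, where $X_j(\tau)=a_j+\tau\varphi'(s_j)$. Local orthogonality on $\delta$-intervals, as in Lemma \ref{wp}, gives
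\begin{equation}\label{upper}
\int w|\mathcal E_\delta F|^2\lesssim\mathcal S+\Lambda^{-100}\|F\|_2^2,\quad\mathcal S=\sum_j\iint\sup_{|X-X_j(\tau)|\le l}w(X,y,\tau)\,|G_j|^2\,dy\,d\tau .
\end{equation}

The quantity $\mathcal S$ can be realized at scale $\tilde R=\tilde\delta^{-2}$ as well. Define $\tilde\psi_j$ and $\tilde P_j$ with $\tilde\delta,\tilde R$ in place of $\delta,R$, keeping the same $s_j$ and $a_j$. With independent random signs $\epsilon_j$, set
\[
\tilde F=\sum_j\epsilon_j\tilde\psi_j(s)g_j(\kappa),\qquad w^\sharp(X,y,\tau)=\sum_{|i|\le3}w(X+il,y,\tau).
\]
Then $w^\sharp(X,y,\tau)\ge w(X',y,\tau)$ whenever $|X-X'|\le2l$. For $|y|\lesssim\Lambda$, most of the mass of $\tilde P_j$ lies within $l$ of $X_j(\tau)$. Apply the analogue of \eqref{approx} to each term of $\tilde F$. This gives
\begin{equation}\label{lower}
\mathcal S\lesssim\mathbb E\int w^\sharp|\mathcal E_{\tilde\delta}\tilde F|^2+\Lambda^{-100}\|F\|_2^2 .
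\end{equation}

Now use Lemma \ref{unif} at scale $\tilde R$, in the form \eqref{norm}. The loss is $\tilde R^\eps=\Lambda^{120\eps}$. We have $\|w^\sharp\|_n\lesssim\|w\|_n$ and $\mathbb E\|\tilde F\|_2^2\lesssim\|F\|_2^2$. The quantity $\nu$ grows by at most a constant factor, because $\tilde\delta>\delta$. Finally, $\mathbb E\,\tilde m(\tilde I,k)$ is bounded by a constant times the sum of $m(I,k)$ over the $O(\tilde\delta/\delta)$ intervals $I$ near $\tilde I$. The Khinchin--Kahane and H\"older inequalities give
\[
\tilde\delta^{-1/n}\,\mathbb E\|\tilde m\|_{\ell^{n/(n-1)}}\lesssim\delta^{-1/n}\|m\|_{\ell^{n/(n-1)}}.
\]
The lemma follows from \eqref{upper} and \eqref{lower}.
\end{proof}

\subsection{The estimate on one ball}

Write $u=E_1f_1$ and $v=E_2f_2$.

\begin{proposition}\label{ball}
Let $R,M\ge1$ and $0<\nu\le1$. Let $X$ lie in a ball of radius $R$. Suppose that $X$ is covered by $O(MR)$ cubes of side $R^{1/2}$, and has density $O(\nu)$ in every such cube. Then
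\[
\int_X|uv|\lesssim_\eps M^{-10}R\|f_1\|_2\|f_2\|_2+M^\eps\prod_{i=1}^2\min\big(\nu^{\frac1{n+1}}R^{\frac12}\|f_i\|_2,\ |X|^{\frac1{2n}}\|f_i\|_{[R]}\big).
\]
\end{proposition}

\begin{proof}
We may take $M$ large and the ball centred at the origin. Normalize $\|f_i\|_2=1$ and absorb $a_i$ into $f_i$. Let $\delta=R^{-1/2}$ and $C_0=2n+20$, and take $\Lambda$ from Proposition \ref{struct}. If $\delta>1/\Lambda$, use Cauchy--Schwarz and Lemma \ref{unif} with $w=1_X$. So assume $\delta\le1/\Lambda$.

Cover $X$ by grid cubes $q_z$ of side $R^{1/2}$ centred at $Rz$, where $z\in Z\subset\delta\Z^n$ and $\#Z\lesssim MR$. Decompose $f_1$ and $f_2$ into wave packets. Let $\mu$ and $\mu'$ give mass $|c_T|^2$ to the axis of each packet, scaled by $1/R$. We keep in these measures only the lines incident to some point of $Z$.

For any collection $A$ of packets, Lemma \ref{wp} bounds the corresponding part $u_A$ of $u$ by
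\begin{equation}\label{local}
\|u_A\|^2_{L^2(q_z)}\lesssim R^{1/2}\big(\mu\{L\in A\text{ incident to }z\}+\epsilon_z\big),\qquad\sum_z\epsilon_z\lesssim M^{-50n}R^{1/2},
\end{equation}
and likewise for $v$. We also have $\sum_z(\mu(z)+\mu'(z))\lesssim M^{n-1}R^{1/2}$ and $\sum_z\mu(z)\mu'(z)\lesssim M^n$. So the terms $\epsilon_z$ contribute $O(M^{-10}R)$ in what follows.

There are $O(M^{n-1-C_0}R)$ points with $\mu(z)$ or $\mu'(z)$ larger than $M^{C_0}\delta$. By \eqref{local} and Cauchy--Schwarz their cubes contribute $O(M^{-10}R)$, and we discard them. Apply Proposition \ref{struct} to the rest. On $q_z$, replace $uv$ by $u_{A(b(z))}v_{A'(b(z))}$, or by $0$ if $z\notin Z_0$. By \eqref{local}, Cauchy--Schwarz and property (3), the error is
\[
\lesssim R^{1/2}(\#Z)^{1/2}M^{-C_0/2}+M^{-10}R\lesssim M^{-10}R .
\]
Let $X_b$ be the part of $X$ in the cubes with $b(z)=b$. Let $X_A$ be the union of the $X_b$ with $A(b)=A$, and define $X_{A'}$ likewise. It remains to bound
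\begin{equation}\label{sum}
\sum_b\int_{X_b}|u_{A(b)}v_{A'(b)}| .
\end{equation}

For shapes with $\gamma\ge\Lambda^{-2}$ we use Cauchy--Schwarz, with the weights $w_A=1_{X_A}$ and $w_{A'}=1_{X_{A'}}$.

Consider a shape with $\gamma<\Lambda^{-2}$. Rotate $\e$ to the first axis, and slice space by the planes $x_\perp-ct=y$. Divide the $(x_1,t)$-plane into squares $S$ of side $\ell R/\Lambda^2=(\Lambda^2\gamma\delta)^{-1}\ge R^{1/2}$. Let $S_y$ be the copy of $S$ in the plane labelled $y$. On that plane, $u_A$ has frequencies $(\xi_1,\ c\cdot\xi_\perp-\Phi(\xi))$. Here $\xi$ is within $O(\Lambda\delta)$ of a curve on which $\nabla_\perp\Phi$ is constant and equal to $c+O(\gamma)$. These frequencies therefore lie within $O(\Lambda^2\gamma\delta)$ of a graph with slope $-\partial_1\Phi+O(\gamma)$.

The same is true of $v_{A'}$. The two graphs are transverse, since the velocity differences make an angle $O(\gamma)$ with $\e$. Let $\phi_S\ge1_S$ be a Schwartz function adapted to $S$, with Fourier support in a disc of radius $O(\Lambda^2\gamma\delta)$. Translates of the two thickened graphs intersect in area $O(|S|^{-1})$. So Plancherel's theorem and Cauchy--Schwarz give, in each plane,
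\[
\int_{X_b\cap S_y}|u_Av_{A'}|\lesssim\Big(\frac{|X_b\cap S_y|}{|S|}\Big)^{1/2}\|\phi_Su_A\|_2\|\phi_Sv_{A'}\|_2 .
\]
Each $S_y$ meets $X_b$ for only $O(1)$ boxes $b$ of the given shape. Define $w_A=(|X_A\cap S_y|/|S|)^{1/2}$ on $S_y$, and define $w_{A'}$ likewise.

Combining the two cases, \eqref{sum}$\ \lesssim(J_1J_2)^{1/2}$. Here $J_1$ is an average, over translates of the weights with rapidly decaying coefficients, of $\sum_A\int w_A|u_A|^2$, and $J_2$ is the analogue for $v$.

By property (1) and the definition of a cluster, Lemma \ref{plank} applies to each of these integrals. Since the $X_A$ are disjoint,
\[
\sum_A\|w_A\|_n^n\le\sum_A\|w_A\|_2^2\le|X| .
\]
Also $\nu_R(w_A)\lesssim\nu$, because the squares have side at least $R^{1/2}$. By property (2) and Lemma \ref{wp},
\[
\sum_A\|f_{1,A}\|_2^2\lesssim1,\qquad\sum_A\|f_{1,A}\|_{[R]}^{p_0}\lesssim\|f_1\|_{[R]}^{p_0}.
\]
H\"older's inequality now gives
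\[
J_1\lesssim\Lambda^\eps\min\big(\nu^{2/(n+1)}R,\ |X|^{1/n}\|f_1\|_{[R]}^2\big)+\Lambda^{-100}R,
\]
and similarly for $J_2$. Since also $J_1,J_2\lesssim R$ by \eqref{energy}, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Necessity follows from \cite{TVV} and Theorem \ref{false}. By Theorem \ref{end} and H\"older's inequality in $f_i$, it remains to treat
\begin{equation}\label{edge}
\frac{n+2}{2q}+\frac{n-2}p=n-1,\qquad2<p<p_0 .
\end{equation}
Let $r\ge1$ be dyadic and $|X|\le r^{(n+2)/2}$. Put
\[
\alpha_i=r^{1/2}\|f_i\|_2,\qquad\beta_i=r^{(n+2)/(4n)}\|f_i\|_{p_0}.
\]
We claim that for $0<\eta\le1$,
\begin{align}
\int_X|uv|&\lesssim\eta\alpha_1\alpha_2+\eta^{-C}\beta_1\alpha_2,\label{asym}\\
\int_X|uv|&\lesssim_\eps\eta\alpha_1\alpha_2+\eta^{-\eps}\beta_1\beta_2 .\label{sym}
\end{align}

\emph{Step 1: removing the thin part of $X$.} For dyadic $\nu\le1$, let $X_\nu$ be the part of $X$ in those grid cubes of side $r^{1/2}$ where $X$ has density in $(\nu/2,\nu]$. There are at most $2r/\nu$ such cubes. Apply Corollary \ref{loc} to $X_\nu$ with $H\sim\nu^{-1/(2n+2)}$. On each of the resulting cubes, apply Proposition \ref{ball} with $R\sim Hr$ and $M=1/\nu$. We get
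\[
\int_{X_\nu}|uv|\lesssim\big(H^{-1/(n+2)}+H^2\nu^{2/(n+1)-\eps}\big)\alpha_1\alpha_2\lesssim\nu^c\alpha_1\alpha_2
\]
for some $c>0$.

Sum this over small $\nu$, and use Corollary \ref{loc} once more. At the cost of $\eta\alpha_1\alpha_2$, we may assume that $X$ is covered by $Hr$ cubes of side $r^{1/2}$, and also by $H$ cubes of side $Hr$. Here $H\sim\eta^{-C}$ is large and $H\ge1/\eta$. Proposition \ref{ball} on each large cube, with $M=H$ and $\nu=1$, proves \eqref{asym}.

\emph{Step 2: distant balls.} For \eqref{sym}, normalize $\|f_i\|_2=1$ and use Lemma \ref{sparse}. It suffices to treat one family of at most $H$ balls $P$ of radius $R=\lambda r$. Put $M=\lambda^4$, so that the balls are at least $M^{20}R$ apart. Split the relevant part of $X$ into disjoint sets $X_P\subset P$.

Let $Y_P$ be the union of the grid cubes $q$ of side $R^{1/2}$ that meet $X_P$ and on which both $\|u\|_{L^2(q)}^2$ and $\|v\|_{L^2(q)}^2$ are at least $M^{-4}$. By \eqref{energy}, $\int_{X_P\setminus Y_P}|uv|\lesssim M^{-3/2}R$.

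Let $P\ne P'$ be at distance $D$. We claim that for $|y|,|y'|\le D/10$,
\begin{equation}\label{far}
\|1_{Y_P+y}E_1E_1^*1_{Y_{P'}+y'}\|\lesssim M^4R(R/D)^{1/2}.
\end{equation}
Let $v_w=v(\cdot-y+w)$, and let $V$ be the average of $|v_w|^2$ over $|w|\le nR^{1/2}$. Then $V\gtrsim M^{-4}R^{-n/2}$ on $Y_P+y$. Any $F$ supported there is the average of $h_wv_w$, where $h_w=F\bar v_w/V$. The average of $\|h_w\|_2^2$ is $\lesssim M^4R^{n/2}\|F\|_2^2$. Do the same for $P'$. Each $v_w$ is $E_2$ applied to a modulation of $f_2$, so Lemma \ref{key} bounds the left side of \eqref{far} by $M^4R^{n/2}D^{-(n-2)/2}$. This proves the claim.

Choose smooth real $\phi_\theta$ adapted to the cubes of side $R^{-1/2}$, with $\sum\phi_\theta^2=1$. Put
\[
w_P=(1+\operatorname{dist}(\cdot,Y_P)/R^{1/2})^{-100n},\qquad B_{P,\theta}=w_P^{1/2}E_1\phi_\theta .
\]
Let $\Pi_{P,\theta}$ be the spectral projection of $B_{P,\theta}^*B_{P,\theta}$ onto $[M^{-4}R,\infty)$.

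The weight $w_P^{1/2}$ is dominated by a superposition of translates of $1_{Y_P}$. The operator $E_1\phi_\theta^2E_1^*$ is a superposition of translates of $E_1E_1^*$. In both cases the coefficients have total mass $O(1)$ and decay at scale $R^{1/2}$. Use \eqref{far} for translations much smaller than $D$, and \eqref{energy} for the others. This gives $\|B_{P,\theta}B_{P',\theta}^*\|\lesssim M^4R(R/D)^{1/2}$, and hence
\[
\|\Pi_{P,\theta}\Pi_{P',\theta}\|\lesssim M^8(R/D)^{1/2}\le1/H .
\]
By Schur's test, $\sum_P\|\Pi_{P,\theta}g\|_2^2\lesssim\|g\|_2^2$.

Set $f_{1,P}=\sum_\theta\phi_\theta\Pi_{P,\theta}\phi_\theta f_1$. Then $\|f_{1,P}\|_2\lesssim1$ and
\[
\sum_P\|f_{1,P}\|_{[R]}^{p_0}\lesssim\|f_1\|_{[R]}^{p_0}\le\|f_1\|_{p_0}^{p_0}.
\]
By local orthogonality,
\[
\|E_1(f_1-f_{1,P})\|_{L^2(Y_P)}^2\lesssim\sum_\theta\|B_{P,\theta}(1-\Pi_{P,\theta})\phi_\theta f_1\|_2^2\le M^{-4}R .
\]
Define $f_{2,P}$ symmetrically. Apply Proposition \ref{ball} to $f_{1,P}$ and $f_{2,P}$ on $X_P$, with $\nu=1$, and sum using H\"older's inequality. For any $\eps'>0$,
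\[
\sum_P\int_{X_P}|uv|\lesssim HM^{-3/2}R+M^{\eps'}|X|^{1/n}\|f_1\|_{p_0}\|f_2\|_{p_0}.
\]
The first term is at most $H^{-4}r$. There are $O_\eps(H^\eps)$ families and $M\le H^{O_\eps(1)}$. Choosing $\eps'$ small in terms of $\eps$, we obtain \eqref{sym}.

\emph{Step 3: summation.} Suppose that $|f_i|\le1_{\Omega_i}$ with $|\Omega_i|\le K_ir^{-(n-2)/2}$. Then
\[
\alpha_i\le r^{(4-n)/4}K_i^{1/2},\qquad\beta_i\le r^{(4-n)/4}K_i^{1/p_0}.
\]
Put $K=\max(1,K_1,K_2)$ and $I=r^{(n-4)/2}\int_X|uv|$. Use \eqref{asym} or its mirror image with $\eta$ a small power of $1/K$, or Theorem \ref{end} if $K=1$. Then use \eqref{sym} with $\eta=1/K$. We obtain
\[
I\lesssim(K_1K_2)^{1/2}K^{-c},\qquad I\lesssim_\eps(K_1K_2)^{1/p_0}K^\eps .
\]
Since $1/p$ lies strictly between $1/p_0$ and $1/2$, suitable geometric means give
\[
I\lesssim(K_1K_2)^{1/p}\exp\big(-c'|\log K_1K_2|-c'\log K\big).
\]
Note that $|\log K_1|+|\log K_2|\lesssim|\log K_1K_2|+\log K$.

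Let $|X|\le2^{j(n+2)/2}$ with $j\ge0$, and let $|\Omega_i|\le m_i=2^{-k_i(n-2)/2}$. By \eqref{edge}, the last bound implies
\begin{equation}\label{atom}
\int_X|uv|\lesssim2^{j(n+2)/(2q')}(m_1m_2)^{1/p}\,2^{-c''(|j-k_1|+|j-k_2|)}.
\end{equation}
Now take general $f_1,f_2\in L^p$ and $h\in L^{q'}$ of norm one. Using decreasing rearrangements, write them as sums of normalized functions of the above types. The coefficient sequences are bounded in $\ell^p$, $\ell^p$ and $\ell^{q'}$. There is one further piece of $h$, supported on a set of measure one, and its contribution is trivially $O(1)$. Since $p\le2q$, \eqref{atom} and the inequalities of Young and H\"older give $\int|huv|\lesssim1$. \qed

\section{Further remarks}

The proof of Theorem \ref{end} uses only the non-degeneracy of the Hessians and \eqref{trans}, with $\mathsf H$ an average over $U_1$ or over $U_2$. It applies unchanged to two different phases. It therefore also gives the endpoint under the separation conditions of S.~Lee \cite{SL} and Vargas \cite{V} for surfaces with curvatures of both signs.

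In \cite{TVV} the asymmetric estimate $R^*(\frac{n+2}n\times\frac{n+2}2\to\frac{n+2}n)$ is also proposed. It is false for $n\ge3$. Take $f_1$ to be a squashed cap and $f_2$ a stretched cap, in the terminology of \cite[Section 2.7]{TVV}. The estimate would give
\[
\delta^n\,\delta^{n-1}\,\delta^{-n}\lesssim\delta^{n^2/(n+2)}\,\delta^{2(n-2)/(n+2)},
\]
which forces $n\le2$.

By Lemma \ref{unif}, the constants in Theorem \ref{main} are uniform over parabolic rescalings of $\Phi$. So the argument of \cite[Theorem 2.2]{TVV} turns Corollary \ref{three} into the linear estimate $L^p\to L^q$ for all $q>3$ and $p'\le q/2$. This is the optimal form of the main theorem of \cite{TVV}. We claim no novelty for this consequence, which needs only \cite{OA} and \cite{T3}; see Chung \cite{Ch} for the sphere.

\section{Appendix: Four elementary lemmas}

We begin with the usual wave packet decomposition. Let $\delta=R^{-1/2}$, and fix a real $\phi\in C_c^\infty((-1,1)^m)$ with $\sum_{k\in\Z^m}\phi(\cdot-k)^2=1$. For $T=(\xi_T,a_T)\in\delta\Z^m\times(2\delta)^{-1}\Z^m$, put
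\[
\psi_T(\xi)=(2\delta)^{-m/2}\phi\Big(\frac{\xi-\xi_T}\delta\Big)e(-a_T\cdot\xi),\qquad c_T=\la f,\psi_T\ra,\qquad f_A=\sum_{T\in A}c_T\psi_T .
\]
When $m=n-1$, the \emph{axis} of $T$ is the line $x=a_T+t\nabla\Phi(\xi_T)$.

\begin{lemma}\label{wp}
We have $f=\sum c_T\psi_T$. For each $\xi_T$,
\[
\sum_{a_T}|c_T|^2=\|\phi((\cdot-\xi_T)/\delta)f\|_2^2 .
\]
For each cube $\theta$ of side $\delta$, $\|f_A\|^2_{L^2(\theta)}\lesssim\sum|c_T|^2$, where the sum is over the $T\in A$ whose support meets $\theta$. If $m=n-1$ and $q$ is a cube of side $R^{1/2}$ in $|t|\lesssim R$, then
\[
\|Ef_A\|_{L^2(q)}^2\lesssim R^{1/2}\sum_{T\in A}|c_T|^2\big(1+\delta\operatorname{dist}(q,\text{axis of }T)\big)^{-100n}.
\]
\end{lemma}

\begin{proof}
The first three statements follow from Parseval's identity on cubes of side $2\delta$. For the last, multiply by a Schwartz majorant of $1_q$ with Fourier support in a ball of radius $\delta$. The terms with different $\xi_T$ are then almost orthogonal; this is what we call local orthogonality. Integration by parts shows that $|E\psi_T|\lesssim\delta^{(n-1)/2}$, with rapid decay at scale $R^{1/2}$ away from the axis. Now use Cauchy--Schwarz in $a_T$.
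\end{proof}

\begin{lemma}\label{select}
Let $\mathcal L,\mathcal L'$ be finite measure spaces, and suppose that a set of pairs of measure $\beta$ is declared bad. Then there are $G\subset\mathcal L$ and $G'\subset\mathcal L'$ such that the complement of $G\times G'$ has measure at most $8\beta$, and one of the following holds. Either both sets are empty, or there are $L_*\in G$ and $L_*'\in G'$ such that no pair in $G\times\{L_*'\}$ or $\{L_*\}\times G'$ is bad.
\end{lemma}

\begin{proof}
Let $a,a'$ be the total masses. If $\beta\ge aa'/4$, take empty sets. Otherwise choose $(L_*,L_*')$ at random. By Markov's inequality, with positive probability this pair is not bad, the bad partners of $L_*'$ have mass at most $4\beta/a'$, and those of $L_*$ have mass at most $4\beta/a$. Remove these partners.
\end{proof}

The next lemma is a standard sample compression argument. We use the notation of Section 3.

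\begin{lemma}\label{classes}
Let $\lambda>0$ and $k\ge2$, and let $\mathcal C$ be a set of at most $k$ lines of the second family. There are a partition of $\operatorname{supp}\mu$ into $k^{O(1)}$ classes, and a set of exceptional pairs of $\mu\times\mu'$ measure $O(1/k)$, with the following property. Suppose that $|\la L,L'\ra|\le\lambda$, and that either $L'\in\mathcal C$ or $(L,L')$ is a non-exceptional pair in $\operatorname{supp}(\mu\times\mu')$. Then $|\la\tilde L,L'\ra|\lesssim\lambda$ for every $\tilde L$ in the class of $L$.
\end{lemma}

\begin{proof}
The quantity $\la L,L'\ra$ is linear in the vector $(1,a',\omega',a'\wedge\omega')\in\R^D$, where $D=D(n)$. We identify $L'$ with this vector. Any finite set in $\R^D$ has a \emph{basis}: a subset of at most $D$ elements, in terms of which every element has coefficients at most $1$ in absolute value. To see this, take a spanning independent subset of maximal volume.

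Let $\mathcal S$ consist of $\mathcal C$ and $k$ independent samples from normalized $\mu'$. Put $\mathcal S(L)=\{L'\in\mathcal S:|\la L,L'\ra|\le\lambda\}$. Classify the lines $L$ by a chosen basis of $\mathcal S(L)$. There are $k^{O(1)}$ classes.

Call $(L,L')$ exceptional if $|\la L,L'\ra|\le\lambda$ and $L'$ is not a combination of elements of $\mathcal S(L)$ with coefficients of $\ell^1$ norm at most $D$. The stated property then holds with the bound $D^2\lambda$.

Fix $L$, and draw $L'$ as one more sample. Among the $k+1$ samples, take a basis of those with $|\la L,\cdot\ra|\le\lambda$. Only a member of this basis can be exceptional with respect to the other samples. By exchangeability, $(L,L')$ is exceptional with probability at most $D/(k+1)$. Integrate over $L$ and fix a good choice of $\mathcal S$.
\end{proof}

The last lemma is a variant of Tao's sparse covering lemma \cite{T1}.

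\begin{lemma}\label{sparse}
Let $H$ be large and $\eps>0$. A union of at most $H$ cubes of side $Hr$ can be covered by at most $H$ balls, which fall into $O_\eps(H^\eps)$ families. In each family the balls have a common radius $\lambda r$, with $H\le\lambda\le H^{O_\eps(1)}$, and are at least $\lambda^{90}r$ apart.
\end{lemma}

\begin{proof}
Take $r=1$, $R_0=H^2$ and $R_{k+1}=R_k^{100}$. Assign to each centre $x$ the least $k\ge0$ such that $B(x,R_{k+1})$ contains at most $H^{(k+1)\eps}$ centres. Then $k\le1/\eps$, and $B(x,R_k)$ contains at least $H^{k\eps}$ centres.

For each $k$, choose a maximal $2R_k$-separated subset of the centres assigned to $k$. The balls of radius $3R_k$ about these points cover the corresponding cubes. Each chosen point has at most $H^\eps$ chosen points within distance $R_{k+1}/2$. A greedy colouring finishes the proof.
\end{proof}

\end{document}
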